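\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\def\reals{{\mathbb R}}
\def\eps{\varepsilon}
\def\one{{\mathbf 1}}
\def\ball{{\mathcal B}}
\def\deficit{{\mathcal D}}

\begin{document}

\title[A short proof of Brunn-Minkowski stability]{A Short Proof Of Stability For The Brunn-Minkowski Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid in every dimension, of Christ's theorem that two sets
which almost achieve equality in the Brunn-Minkowski inequality almost fill
homothetic convex sets containing them.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns Christ's description \cite{christplane} of the pairs of planar sets
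whose sum is nearly as small as possible. Our aim is a simpler proof.
The dimension plays no part in the argument, so we work in $\reals^d$,
where the result is also due to Christ \cite{christhigh}.

For $A,B\subset\reals^d$ write $A+B=\{a+b: a\in A,\ b\in B\}$ and $tA=\{ta:a\in A\}$.
Sums of Borel sets are analytic, hence Lebesgue measurable.
For nonempty Borel sets and $0<t<1$, the Brunn-Minkowski inequality reads
$|A+B|^{1/d}\ge|A|^{1/d}+|B|^{1/d}$, or equivalently
\begin{equation}\label{eq:BM}
|tA+(1-t)B|\ge |A|^t|B|^{1-t}.
\end{equation}
Its cases of equality are classical \cite{HM}, \cite{HO}; see also the survey \cite{gardner}.
If $0<|A|=|B|<\infty$ and equality holds in \eqref{eq:BM}, then some compact convex set
of measure $|A|$ contains a translate of $A$ and a translate of $B$.

The following is Theorem~1.1 of \cite{christplane} when $d=2$, and of \cite{christhigh} in general.

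\begin{theorem}\label{thm:main}
Given $d\ge1$, a compact set $\Lambda\subset(0,\infty)$ and $\eps>0$, there is $\delta>0$
for which the following holds. Suppose that Borel sets $A,B\subset\reals^d$ have finite positive
measures, that $|A|/|B|\in\Lambda$, and that
\[ |A+B|^{1/d}\le|A|^{1/d}+|B|^{1/d}+\delta\max(|A|,|B|)^{1/d}. \]
Then for some compact convex set $K$, some $\alpha,\beta>0$ and some $u,v\in\reals^d$,
\begin{alignat*}{2}
&A\subset\alpha K+u,\qquad && |(\alpha K+u)\setminus A|<\eps|A|,\\
&B\subset\beta K+v, && |(\beta K+v)\setminus B|<\eps|B|.
\end{alignat*}
\end{theorem}

Like the original proof, ours gives no explicit dependence of $\delta$ on $\eps$.

Christ's proofs rest on a continuous form of Fre\u{\i}man's $3k-4$ theorem. They proceed through
an analysis of fibers, an approximate functional equation, and compactness in Sobolev spaces.
Figalli and Jerison \cite{FJ} obtained a power-type bound by an elaborate induction on the
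dimension, and gave a more elementary proof for $|A|=|B|$ in \cite{FJequal}.
Sharp bounds are due to van Hintum, Spink and Tiba \cite{HST} in the plane, and to
Figalli, van Hintum and Tiba \cite{FHT}, \cite{FHTtransport} in all dimensions.
The last two papers take Theorem~\ref{thm:main} as an input.
Van Hintum and Keevash \cite{HK} found the sharp threshold below which the convex hulls
have bounded volume, using Pl\"unnecke's inequality and optimal transport.

None of these results is used here. Besides \eqref{eq:BM} and its cases of equality,
which are also used in \cite{christplane}, we need only basic measure theory and the standard facts
recalled in Notation~\ref{notation}. The proof has two parts.
Steps One and Two treat, by a weak limit, pairs which already occupy more than half
of a convex set not much larger than themselves.
Steps Three and Four remove this assumption. They show that a counterexample could be cut down to
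smaller and smaller counterexamples, ending with a pair of boxes.

Several ingredients are borrowed. Reducing to the cases of equality by compactness,
and excluding distant points by the extra measure they would add to the sumset,
both come from \cite{christplane}. Applying \eqref{eq:BM} to superlevel sets goes back to
Henstock and Macbeath \cite{HM}. Cutting two unions of boxes by parallel hyperplanes is the
method of Hadwiger and Ohmann \cite{HO}; repeated subdivision is also central to \cite{FHT},
where it serves to turn qualitative stability into quantitative stability.
What appears to be new is the use of weak limits in place of strong ones,
and the use of cuts to deduce the qualitative theorem from its local case.

\begin{notation}\label{notation}
We write $|E|$ for Lebesgue measure, $\|x\|$ for the Euclidean norm, and $\ball(x,r)$ for a closed ball.
A convex body is a compact convex set with nonempty interior.
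We use the following facts, for which see \cite{schneider}.
A uniformly bounded sequence of nonempty compact sets has a subsequence which converges in the
Hausdorff metric. If the sets are convex then so is the limit, and the indicator functions converge in $L^2$.
By John's theorem, every convex body $C$ is mapped into $\ball(0,c_d|C|^{1/d})$ by some
measure-preserving affine map, where $c_d$ depends only on $d$.
\end{notation}

\section{Reduction to equal measures}

Fix $d\ge1$ and $\tau\in(0,\frac12]$, and set
\[ \eta=\tau^d/4\le\tfrac18. \]
From now on $t\in[\tau,1-\tau]$. Constants may depend on $d$ and $\tau$, but not on $t$.

By a \emph{pair} we mean two Borel sets $A,B\subset\reals^d$ with $0<|A|=|B|<\infty$. Define
\[ \deficit(A,B)=\frac{|tA+(1-t)B|}{|A|}-1,\qquad \rho(A,B)=\inf_K\frac{|K|}{|A|}, \]
where $K$ ranges over the convex bodies containing a translate of $A$ and a translate of $B$,
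and $\inf\emptyset=\infty$. By \eqref{eq:BM}, $\deficit\ge0$.
Both quantities are unchanged if $A,B$ are translated independently,
if one invertible linear map is applied to both, or if $(A,B,t)$ is replaced by $(B,A,1-t)$.

\begin{theorem}\label{thm:equal}
For each $\eps>0$ there is $\delta>0$ such that every pair with $\deficit(A,B)\le\delta$
satisfies $\rho(A,B)<1+\eps$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, put $\alpha=|A|^{1/d}$, $\beta=|B|^{1/d}$ and $t=\alpha/(\alpha+\beta)$.
Then $t\in[\tau,1-\tau]$ for some $\tau$ depending only on $d,\Lambda$.
The sets $A'=\alpha^{-1}A$ and $B'=\beta^{-1}B$ have measure $1$, and
$A+B=(\alpha+\beta)(tA'+(1-t)B')$. Hence $\deficit(A',B')\le(1+\delta)^d-1$.
For small $\delta$, Theorem~\ref{thm:equal} provides a convex body $K$ with $|K|<1+\eps$
containing translates of $A'$ and $B'$, and this $K$ has the required properties.

\section{Step One: Weak limits}

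\begin{lemma}\label{lemma:limit}
Let $t_\nu\in[\tau,1-\tau]$, and let $A_\nu,B_\nu$ be Borel sets of measure $1$, all lying in one ball.
Suppose that $S_\nu=t_\nu A_\nu+(1-t_\nu)B_\nu$ satisfies $|S_\nu|\to1$.
After passing to a subsequence and translating the sets $B_\nu$ by a fixed vector,
there is a convex body $K$ such that $\overline{A_\nu},\overline{B_\nu}\to K$ in the Hausdorff metric,
and $\one_{A_\nu},\one_{B_\nu}\to|K|^{-1}\one_K$ weakly in $L^2$.
\end{lemma}

\begin{proof}
Along a subsequence, $t_\nu\to t$, the closures of $A_\nu,B_\nu$ converge to compact sets $K,L$,
and $\one_{A_\nu},\one_{B_\nu},\one_{S_\nu}$ converge weakly to functions $f,g,h$.
These functions take values in $[0,1]$ and have integral $1$.
Redefine each of them at every point $x$ as the upper limit, as $r\to0$, of its averages over $\ball(x,r)$.
This alters them only on null sets. They are now Borel functions, and $f,g$ vanish outside $K,L$ respectively.

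We claim that
\begin{equation}\label{eq:density}
h(tx+(1-t)y)\ge f(x)\qquad\text{for all $x\in\reals^d$ and $y\in L$.}
\end{equation}
Choose $y_\nu\in B_\nu$ tending to $y$. Since $S_\nu\supset t_\nu A_\nu+(1-t_\nu)y_\nu$,
\[ \big|S_\nu\cap\ball(t_\nu x+(1-t_\nu)y_\nu,\,t_\nu r)\big|\ge t_\nu^d\,|A_\nu\cap\ball(x,r)|. \]
Letting $\nu\to\infty$ shows that the average of $h$ over $\ball(tx+(1-t)y,tr)$ is at least
the average of $f$ over $\ball(x,r)$. Letting $r\to0$ gives \eqref{eq:density}.

By symmetry we may assume that $|K|\le|L|$. Let $c=\|f\|_\infty$.
For $0<\lambda<c$ the set $F_\lambda=\{f>\lambda\}\subset K$ has positive measure,
and \eqref{eq:density} and \eqref{eq:BM} give
\[ |\{h>\lambda\}|\ \ge\ |tF_\lambda+(1-t)L|\ \ge\ |F_\lambda|^t|L|^{1-t}\ \ge\ |F_\lambda|. \]
Over $0<\lambda<c$, the left-hand side has integral at most $1$, and the right-hand side has integral $1$.
So for almost every such $\lambda$, equality holds throughout, and in particular $|F_\lambda|=|K|=|L|$.
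It follows that $f=c\one_K$ almost everywhere, with $c=|K|^{-1}$.

Fix one such $\lambda$. The pair $(F_\lambda,L)$ achieves equality in \eqref{eq:BM}, so there are a convex body $M$
and a vector $w$ such that $L$ and $F_\lambda$ are subsets of full measure of $M$ and $M+w$ respectively.
A closed set which contains almost all of a convex body contains all of it.
Therefore $L=M$ and $K\supset L+w$.

Since $|K|=|L|$, the same reasoning applies with the two sequences interchanged.
Thus $g=|L|^{-1}\one_L$ almost everywhere, and $K$ too is a convex body.
As $K\supset L+w$ and the measures agree, $K=L+w$. Translate each $B_\nu$ by $w$.
\end{proof}

\section{Step Two: The local case}

It remains possible, in Lemma~\ref{lemma:limit}, that the density $|K|^{-1}$ is less than $1$.
The additional hypothesis of the next result provides boundedness and makes this density exceed $\frac12$.
The pigeonhole principle then raises it to $1$.

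\begin{proposition}\label{prop:local}
For each $\eps>0$ there is $\delta(\eps)>0$ with this property.
Let $(A,B)$ be a pair with $\deficit(A,B)\le\delta(\eps)$.
Suppose that some convex body $C$ and vectors $u,v$ satisfy
\begin{equation}\label{eq:local}
|C|\le\tfrac32|A|,\qquad |A\setminus(C+u)|\le\eta|A|,\qquad |B\setminus(C+v)|\le\eta|A|.
\end{equation}
Then $\rho(A,B)<1+\eps$.
\end{proposition}

\begin{proof}
By affine invariance and John's theorem we may assume that $|A|=1$, that $u=v=0$,
and that $C\subset\ball(0,R)$, where $R$ depends only on $d$.

We first show that $A,B\subset\ball(0,2R/\tau)$ whenever $\deficit(A,B)\le\eta$.
Let $a\in A$. The sets
\[ t(A\cap C)+(1-t)(B\cap C)\qquad\text{and}\qquad ta+(1-t)(B\cap C) \]
have measures at least $1-\eta$, by \eqref{eq:BM}, and $\tau^d(1-\eta)>2\eta$, respectively.
Both lie in $tA+(1-t)B$, whose measure is at most $1+\eta$, so they meet.
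Thus $ta=ta'+(1-t)(b'-b)$ for some $a',b',b\in C$, and $\|a\|\le2R/\tau$.
Points of $B$ are handled symmetrically.

If the proposition fails, there are therefore $t_\nu,A_\nu,B_\nu,C_\nu$, normalized in this way,
which satisfy \eqref{eq:local} and the hypotheses of Lemma~\ref{lemma:limit},
while $\rho(A_\nu,B_\nu)\ge1+\eps$.
Apply that lemma, and set $c=|K|^{-1}$.
We may also assume that $t_\nu$ converges, and that $C_\nu$ converges to a compact convex set $C$. Then
\[ \tfrac78\le\lim_{\nu\to\infty}|A_\nu\cap C_\nu|=c\,|K\cap C|\le\tfrac32c, \]
so $c>\frac12$.

Let $z$ be an interior point of $K$, and choose a ball $V$ centered at $0$ with $z+\tau^{-1}V\subset K$.
By weak convergence, the measures of the two sets
\[ V\cap t_\nu(A_\nu-z)\qquad\text{and}\qquad V\cap(1-t_\nu)(z-B_\nu) \]
both tend to $c|V|>\frac12|V|$. For all large $\nu$ these sets therefore meet, which means that $z\in S_\nu$.
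By Fatou's lemma, $|K|\le\liminf|S_\nu|=1$.
Choose $r>0$ so that the convex body $K+\ball(0,r)$ has measure less than $1+\eps$.
It contains $A_\nu$ and $B_\nu$ for large $\nu$, contradicting $\rho(A_\nu,B_\nu)\ge1+\eps$.
\end{proof}

Call a pair \emph{tight} if $\rho(A,B)<\frac32$, and put $\delta_0=\delta(\frac12)$.
Thus every pair which satisfies \eqref{eq:local} and $\deficit\le\delta_0$ is tight.

\section{Step Three: Cuts}

A \emph{box} is a product of $d$ nonempty bounded open intervals.
A set is \emph{elementary} if it is a finite union of boxes, and a pair is elementary if both of its sets are.

Given an elementary pair $(A,B)$, an index $j$ and $s\in(0,1)$, choose $a,b\in\reals$ so that
\[ A^-=A\cap\{x_j<a\}\qquad\text{and}\qquad B^-=B\cap\{x_j<b\} \]
both have measure $s|A|$. Put $A^+=A\cap\{x_j>a\}$ and $B^+=B\cap\{x_j>b\}$.
We call this a \emph{cut} in proportion $s$. Its \emph{pieces} are the elementary pairs $(A^-,B^-)$ and $(A^+,B^+)$.
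The two sets $tA^\pm+(1-t)B^\pm$ lie on opposite sides of the hyperplane $x_j=ta+(1-t)b$, so
\begin{equation}\label{eq:cut}
s\,\deficit(A^-,B^-)+(1-s)\,\deficit(A^+,B^+)\le\deficit(A,B).
\end{equation}
A cut is \emph{balanced} if $\frac13\le s\le\frac23$.

\begin{lemma}\label{lemma:inherit}
Let $(A,B)$ be an elementary pair with $\deficit(A,B)\le\delta_0/3$.
If one piece of a balanced cut is tight, then $(A,B)$ is tight.
\end{lemma}

\begin{proof}
After a reflection we may assume that the tight piece is $(A^-,B^-)$. Denote it by $(A_s,B_s)$.
For $s<r<1$ let $(A_r,B_r)$ be the corresponding piece of a cut in proportion $r$ with the same index $j$,
and let $(A_1,B_1)=(A,B)$. These sets increase with $r$.
By \eqref{eq:cut}, $\deficit(A_r,B_r)\le\deficit(A,B)/r\le\delta_0$.

Suppose that $(A_r,B_r)$ is tight, and let $r'=\min(1,r/(1-\eta))$.
Since $|A_{r'}\setminus A_r|=|B_{r'}\setminus B_r|\le\eta|A_{r'}|$, the pair $(A_{r'},B_{r'})$
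satisfies \eqref{eq:local}. By Proposition~\ref{prop:local} it is tight.
Starting from $r=s$, finitely many such steps reach $r=1$.
\end{proof}

\section{Step Four: Descent to boxes}

\begin{lemma}\label{lemma:boxes}
There is $\delta_1>0$ such that every pair of boxes with $\deficit\le\delta_1$ is tight.
\end{lemma}

\begin{proof}
Let $q_j$ be the ratio of the $j$-th side of $A$ to the $j$-th side of $B$. Since $\prod_j q_j=1$,
\[ 1+\deficit(A,B)=\prod_{j=1}^d\frac{tq_j+1-t}{q_j^t},\qquad \rho(A,B)\le\prod_{j=1}^d\max(q_j,1). \]
By the arithmetic-geometric mean inequality, each factor of the first product is at least $1$,
with equality only when $q_j=1$. It tends to infinity as $q_j\to0$ or $q_j\to\infty$,
uniformly in $t\in[\tau,1-\tau]$.
Hence $\deficit\to0$ forces every $q_j\to1$, uniformly in $t$.
\end{proof}

\begin{proposition}\label{prop:elementary}
Every elementary pair with $\deficit\le\delta_*=\min(\delta_0/3,\delta_1)$ is tight.
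\end{proposition}

\begin{proof}
Call an elementary pair \emph{bad} if it satisfies $\deficit\le\delta_*$ but is not tight.
Every balanced cut of a bad pair has a bad piece: one of the pieces has $\deficit\le\delta_*$ by \eqref{eq:cut},
and neither is tight by Lemma~\ref{lemma:inherit}.

Say that a hyperplane \emph{splits} an open set if the set has points on both sides of it.
Let $(A,B)$ be bad, and let $H$ be a hyperplane of the form $x_j=\text{constant}$.
We claim that finitely many balanced cuts lead to a bad pair whose first set is not split by $H$.
Let $p\le\frac12$ be the proportion of $A$ on the lighter side of $H$.
If $p=0$ there is nothing to do.
If $\frac13\le p\le\frac23$, cut $A$ along $H$ itself and keep a bad piece.
If $0<p<\frac13$, cut parallel to $H$ in proportion $\frac12$ and keep a bad piece.
Either its first set is not split by $H$, or the proportion on the chosen side of $H$ has become $2p<\frac23$,
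in which case we repeat the procedure with $2p$ in place of $p$.
Only finitely many doublings can occur, and the claim follows. It holds equally for the second set.

Now suppose that a bad pair $(A,B)$ exists. Write $A$ and $B$ as finite unions of boxes,
and apply the claim in turn to each hyperplane containing a facet of one of these boxes.
A hyperplane which does not split a set splits none of its subsets.
We therefore arrive at a bad pair $(A\cap P,B\cap P')$, with $P,P'$ boxes,
in which neither set is split by any of the hyperplanes associated with it.
Let $Q$ be one of the boxes composing $A$ which meets $P$.
The open set $A\cap P$ meets $Q$ and is split by none of the facet hyperplanes of $Q$, so it lies in $Q$.
Hence $A\cap P=Q\cap P$ is a box. Likewise $B\cap P'$ is a box. This contradicts Lemma~\ref{lemma:boxes}.
\end{proof}

\begin{proof}[Conclusion of proof of Theorem~\ref{thm:equal}]
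Let $\delta=\min(\delta(\eps),\delta_*/4,\eta/2)$, and let $(A,B)$ be any pair with $\deficit(A,B)\le\delta$.
We may assume that $|A|=1$.
Choose compact sets $A'\subset A$ and $B'\subset B$ of measure greater than $1-\delta$,
and cover them by elementary sets $U,V$ lying within distance $r$ of $A',B'$ respectively.
Then $tU+(1-t)V$ lies within distance $r$ of the compact set $tA'+(1-t)B'$.
So for $r$ small enough,
\[ |U\setminus A|\le\delta,\qquad |V\setminus B|\le\delta,\qquad |tU+(1-t)V|\le1+2\delta. \]
These inequalities persist when $U,V$ are intersected with half-spaces $\{x_1<a\}$, $\{x_1<b\}$,
so we may also arrange that $|U|=|V|=1-\delta$.

Now $\deficit(U,V)\le3\delta/(1-\delta)\le\delta_*$, so $(U,V)$ is tight by Proposition~\ref{prop:elementary}.
Moreover
\[ |A\setminus U|=|A|-|U|+|U\setminus A|\le2\delta\le\eta, \]
and in the same way $|B\setminus V|\le\eta$.
Thus $(A,B)$ satisfies \eqref{eq:local}, and Proposition~\ref{prop:local} gives $\rho(A,B)<1+\eps$.
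\end{proof}

\end{document}
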